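\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\To}{\mathcal T_o}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\title[NLS ground states on metric trees]{Mass threshold, symmetry and uniqueness of ground states for the NLS equation on metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation (NLS) with power $2<p<6$ on a homogeneous metric tree, rooted or not, and the minimizers of its energy at fixed mass. Dovetta, Serra and Tilli asked whether the mass threshold for existence is positive when $p<4$, whether it is attained when $p=4$, and whether ground states are radial.

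We answer the three questions. The threshold is positive and attained for every $p$. On the rooted tree every ground state is radial, and the positive radial solution of a given frequency is unique and nondegenerate. On the unrooted tree a ground state has a single maximum point and is radial on each side of it. For large masses this point is the midpoint of an edge, so that radial symmetry fails. For $p$ close to $2$ and masses close to the threshold it is a vertex, and the symmetry holds.
\end{abstract}

\maketitle

\section{Introduction}
Along each edge of a network a standing wave solves an ordinary differential equation, and yet its existence and its shape depend on the geometry of the whole network (see \cite{BK} for the linear theory). For the NLS this dependence is well understood when finitely many half-lines are attached to a compact core \cite{AST1,AST2,CFN}, and much is known for periodic graphs \cite{ADST}. This paper deals with trees, where the volume grows exponentially and the bottom of the spectrum is positive without being an eigenvalue. Our aim is to settle the questions left open in \cite{DST}.

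\begin{assumption}\label{a:1}
An integer $q\geq2$ is fixed and all edges have length one. The graph $\GG$ is either the tree $\TT$ whose vertices all have degree $q+1$, or the rooted tree $\To$, whose root $o$ has degree one and whose other vertices have degree $q+1$.
\end{assumption}

The equation is $i\partial_t\Psi=-\Psi''-|\Psi|^{p-2}\Psi$, with Kirchhoff conditions at the vertices. For $2<p<6$, a \emph{ground state} of mass $\mu>0$ is a minimizer of
\[
\mathcal L(\mu)=\inf\{E[u]:\ u\in H^1(\GG),\ \|u\|^2=\mu\},\qquad E[u]=\frac12\|u'\|^2-\frac1p\|u\|_p^p .
\]
Up to a constant phase it is positive, and we always choose it so. It satisfies
\begin{equation}\label{eq}
-u''+\la u=u^{p-1},\qquad u>0,\quad u\in H^1(\GG),
\end{equation}
for some frequency $\la$. A function is \emph{radial} if it depends only on the distance from the root of $\To$, or from some vertex of $\TT$.

Let $\la_1=\inf\|u'\|^2/\|u\|^2$, which is positive and the same for both trees. Dovetta, Serra and Tilli \cite[Ths.~1.1, 1.2]{DST} proved that $\mathcal L$ is concave and that there is $\mu^*=\mu^*(\GG,p)\in[0,\infty)$ with
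\begin{equation}\label{dst}
\mathcal L(\mu)=\tfrac12\la_1\mu\ \text{ for }\mu\leq\mu^*,\qquad \mathcal L(\mu)<\tfrac12\la_1\mu\ \text{ for }\mu>\mu^* .
\end{equation}
They also proved that ground states exist for $\mu>\mu^*$ and do not exist for $0<\mu<\mu^*$. (They write the proofs for $q=2$ and note that the degree plays no role.) They obtained $\mu^*>0$ for $p\geq4$, and existence at $\mu=\mu^*$ for $p>4$, and they posed three problems.
\begin{enumerate}[a)]
\item Is $\mu^*>0$ when $2<p<4$?
\item Is there a ground state of mass $\mu^*$ when $p=4$?
\item Are ground states radial, on $\To$ or on $\TT$? The P\'olya--Szeg\H o inequality fails for the radial rearrangement on a tree, so the usual argument is not available.
\end{enumerate}
To our knowledge these problems have remained open. Our first theorem answers a) and b).

\begin{theorem}\label{t:1}
Let Assumption \ref{a:1} hold and let $2<p<6$. Then $\mu^*>0$, and a ground state of mass $\mu$ exists if and only if $\mu\geq\mu^*$.
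\end{theorem}

The answer to c) is different for the two trees. For $p>2$ and $\la>-\la_1$ put
\[
Q_\la[u]=\|u'\|^2+\la\|u\|^2,\qquad S_\la(\GG)=\inf_{u\neq0}\frac{Q_\la[u]}{\|u\|_p^2}.
\]
A solution of \eqref{eq} which attains $S_\la(\GG)$ is called an \emph{action ground state}.

\begin{theorem}\label{t:2}
Let $p>2$ and $\la>-\la_1$. On $\To$, Eq.~\eqref{eq} has exactly one radial solution $U_\la$. It is strictly decreasing, it is the only action ground state, and the linearization of \eqref{eq} at $U_\la$ has trivial kernel in $H^1(\To)$. If $2<p<6$, every ground state on $\To$ is one of the functions $U_\la$, and in particular it is radial.
\end{theorem}

\begin{theorem}\label{t:3}
Let $2<p<6$ and let $u$ be a ground state of mass $\mu$ on $\TT$.
\begin{enumerate}[i)]
\item The function $u$ has a unique maximum point $x_*$. On each component of $\TT\setminus\{x_*\}$ it is a strictly decreasing function of the distance from $x_*$. If $x_*$ is a vertex or the midpoint of an edge, this function is the same on all components.
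\item There is $\mu_2=\mu_2(p,q)$ such that, for $\mu>\mu_2$, the point $x_*$ is the midpoint of an edge. In particular $u$ is not radial.
\item There is $p_0=p_0(q)>2$ such that for each $p\in(2,p_0)$ there is $\mu_1>\mu^*$ with the following property. For $\mu^*\leq\mu\leq\mu_1$, the point $x_*$ is a vertex and $u$ is radial.
\end{enumerate}
\end{theorem}

Some comments are in order. Theorem \ref{t:2} is the counterpart on a tree of the theorems of Gidas--Ni--Nirenberg \cite{GNN}, as far as minimizers are concerned, and of Kwong \cite{Kw}. Theorem \ref{t:3} shows that for $p$ near $2$ the ground state moves from a vertex to a midpoint as the mass grows. We do not determine the position of $x_*$ outside the two regimes ii) and iii).

Theorem \ref{t:1} rests on the inequality
\begin{equation}\label{PS}
\|u'\|^2-\la_1\|u\|^2\geq S_*\|u\|_p^2,\qquad u\in H^1(\GG),\quad S_*=S_*(p,q)>0,
\end{equation}
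which we prove for every $p>2$. In \cite[Th.~1.5]{DST} the remainder is $\|u\|_\infty^2$, and this is the source of the restriction $p\geq4$. The analogue of \eqref{PS} on hyperbolic space is in \cite{MS}, and on discrete trees estimates of this kind belong to the Kunze--Stein phenomenon \cite{CMS}. Here \eqref{PS} comes out of the symmetry.

Let us describe the strategy. For the existence of action ground states we follow the scheme of Cacciapuoti, Finco and Noja \cite{CFN} for starlike graphs. There a minimizing sequence which neither vanishes nor splits can only \emph{run away}. Its level is then that of the problem at infinity, and a better competitor, built on the linear ground state, excludes this. On $\To$ the problem at infinity is the one on $\TT$.

Every subtree of $\To$ is a copy of $\To$, so restrictions to subtrees are again competitors. This shows that a minimizer cannot even increase in a direction leading away from the root. The linear ground state, which on a tree is not square integrable, enters twice. It gives \eqref{PS} for radial functions, and for $p\to2$ a solvability condition along the family of linear ground states selects the position of $x_*$.

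To pass from monotonicity to symmetry we combine the Morse index with the convexity of the nonlinearity, in the spirit of \cite{Pa}, and we slide the solution by one edge along a ray (cf.~\cite{BN}). Nondegeneracy is proved by an oscillation argument like that of \cite{Kw}. Dilations are not available, and we build the test function from the solution and its shift by one edge.

The paper is organized as follows. Section 2 collects the preliminaries. In Section 3 we exclude runaway sequences. Section 4 is devoted to symmetry and Section 5 to uniqueness. In Section 6 we locate the maximum point on $\TT$. The three theorems are proved in Section 7.

We write $\|\cdot\|$ for the $L^2$-norm, and $\ve=p-2$, $\omega=\la+\la_1$. The letters $c,C$ stand for positive constants, not necessarily the same at each occurrence.

\section{Preliminaries}
\subsection{Trees and branches}
The space $H^1(\GG)$ consists of the continuous real functions $u$ with $u,u'\in L^2(\GG)$. Compactly supported functions are dense in it, and its elements tend to zero at infinity. Integration along a ray gives
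\begin{equation}\label{GN}
\|u\|_\infty^2\leq2\|u\|\,\|u'\| .
\end{equation}

A \emph{branch} with base at a vertex $b$ is the closure of a component of $\GG\setminus\{b\}$ which does not contain the root. Every branch is isometric to $\To$, and we identify it with $\To$. We write $H_0^1$ for the $H^1$ functions on a branch which vanish at its base. A \emph{solution on a branch} is a positive $H^1$ function which satisfies \eqref{eq} on the edges and the Kirchhoff condition at every vertex other than the base.

Let $z\geq0$ solve $-z''+Vz=0$, with $V$ bounded and Kirchhoff conditions, on $\GG$ or on a branch. We use two standard facts. If $z$ vanishes at a point (other than the base), all its derivatives vanish there, and hence $z\equiv0$. If $z>0$, then
\begin{equation}\label{gsr}
\int(\varphi'^2+V\varphi^2)\geq0
\end{equation}
for $\varphi\in H^1(\GG)$, respectively $\varphi\in H^1_0$. Indeed for compactly supported $\varphi$ the integral equals $\int z^2((\varphi/z)')^2$.

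A radial function on a branch is identified with its \emph{profile} $v(r)$, where $r\geq0$ is the distance from the base. The measure becomes $g\,dr$ with $g(r)=q^{\lfloor r\rfloor}$, and the Kirchhoff conditions say that $gv'$ is continuous. A radial solution is determined by its Cauchy data at one point. If $v$ is a radial solution on a branch, so is $v(\cdot+1)$.

\subsection{Linear ground state}
Define
\[
\alpha=\arctan q^{-1/2},\qquad\theta=\frac\pi2-2\alpha,\qquad\kappa=\log q,\qquad c_0=\frac{\sqrt q}{q-1}=\frac1{2\sinh(\kappa/2)} .
\]
Then $\cos\theta=2\sqrt q/(q+1)$, and it is known that $\la_1=\theta^2$ \cite{Car,SS}. For integers $k\geq0$ and $x\in[0,1]$ put
\[
\chi(k+x)=q^{-k/2}\cos(\alpha+\theta x),\qquad\tau(k+x)=k+c_0\tan(\alpha+\theta x).
\]
The functions $\chi$, $g\chi'$ and $\tau$ are continuous, and
\begin{equation}\label{chi}
\chi(r+1)=q^{-1/2}\chi(r),\qquad\tau(r+1)=\tau(r)+1,\qquad g\chi^2\tau'=c_0\theta .
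\end{equation}
Thus $\chi$ and $\chi\tau$ are a basis of solutions of $-(g\psi')'=\la_1g\psi$.

We set $Q_*[u]=\|u'\|^2-\la_1\|u\|^2$, and we denote by $H^1_{\rm rad}$ the radial functions in $H^1(\To)$.

\begin{lemma}\label{l:rad}
For $p>2$ there is $S_*>0$ such that $Q_*[v]\geq S_*\|v\|_p^2$ on $H^1_{\rm rad}$. The embedding of $H^1_{\rm rad}$ in $L^p(\To)$ is compact.
\end{lemma}
\begin{proof}
For compactly supported $v$, integration by parts gives
\[
Q_*[v]=\int_0^\infty g\chi^2\big((v/\chi)'\big)^2dr+\theta\tan\alpha\;v(0)^2 .
\]
Since $g\chi^2\geq\sin^2\alpha$, we get $v(r)^2\leq C(1+r)q^{-r}Q_*[v]$, and this bound extends to $H^1_{\rm rad}$ by density. The function $g\,((1+r)q^{-r})^{p/2}$ is integrable. This gives the inequality and, by dominated convergence, the compactness.
\end{proof}

\subsection{Energy of the nonlinear problem}
For $\la>-\la_1$ the form $Q_\la$ is equivalent to the square of the $H^1$-norm, so $S_\la(\GG)>0$. Every solution of \eqref{eq} has $Q_\la[u]=\|u\|_p^p$. Hence $\|u\|_p^\ve\geq S_\la(\GG)$, with equality exactly for action ground states.

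Put $F[u]=E[u]-\frac12\la_1\|u\|^2=\frac12Q_*[u]-\frac1p\|u\|_p^p$. The first assertion of the next lemma is a known principle \cite{DST3,JL}.

\begin{lemma}\label{l:act}
A ground state $u$ of mass $\mu$ has frequency $\la>-\la_1$ and is an action ground state. With $Y=\|u\|_p^p/\mu$,
\begin{equation}\label{Y}
-\frac{2F[u]}\mu<\omega\leq Y\leq(2\mu)^{\ve/2}(\la_1+Y)^{\ve/4}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{dst}, $F[u]\leq0$. Testing \eqref{eq} with $u$ gives
\[
\omega\mu=\|u\|_p^p-Q_*[u]=\tfrac\ve p\|u\|_p^p-2F[u].
\]
This proves $\omega>0$ and the first two inequalities. The third follows from $Y\leq\|u\|_\infty^\ve$, from \eqref{GN}, and from $\|u'\|^2\leq\mu(\la_1+Y)$.

Let $I=\frac12Q_\la-\frac1p\|\cdot\|_p^p$. Given $w\neq0$, choose $t>0$ with $\|tw\|^2=\mu$. Then
\[
\frac\ve{2p}\|u\|_p^p=I[u]\leq I[tw]\leq\max_{s>0}I[sw]=\frac\ve{2p}\Big(\frac{Q_\la[w]}{\|w\|_p^2}\Big)^{p/\ve},
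\]
so that $\|u\|_p^\ve\leq S_\la(\GG)$.
\end{proof}

\subsection{Radial solutions}
For a positive solution on an oriented edge put
\[
h=\frac12u'^2-\frac\la2u^2+\frac1pu^p,\qquad y=-\frac{u'}u .
\]
Then $h$ is constant on the edge, and
\begin{equation}\label{ric}
y'=y^2+u^\ve-\la=\frac{2h}{u^2}+\frac\ve pu^\ve .
\end{equation}
So $y'>0$ on every edge where $h\geq0$. For a solution in $H^1$, both $u$ and $u'$ tend to zero at infinity, and so does $h$.

\begin{lemma}\label{l:prof}
Let $v,w$ be radial solutions on a branch.
\begin{enumerate}[i)]
\item The function $y=-v'/v$ is bounded and has positive derivative on each edge. Consequently $gv'$ has at most one zero, is positive before it and is negative after it.
\item For $r\geq0$,
\begin{equation}\label{W}
-gv^2\Big(\frac wv\Big)'(r)=\int_r^\infty gvw\,(v^\ve-w^\ve).
\end{equation}
In particular, if $v>w$ on $[r,\infty)$, then $v/w$ is increasing there.
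\end{enumerate}
\end{lemma}
\begin{proof}
At a vertex $v'$ is divided by $q$. So $h$ is nonincreasing in $r$, and therefore $h\geq0$. Thus $y'>0$ on each edge, and $y$ keeps its sign across the vertices. Since $y'\geq y^2-|\la|$ and $y$ is finite on $[k,k+1]$, we have $y(k^+)\leq C$. As $y(k^-)=qy(k^+)$, the function $y$ is bounded.

The two sides of \eqref{W} have the same derivative. The left side is $g(v'w-vw')$, which is continuous and integrable, so they are equal.
\end{proof}

\section{Concentration Compactness lemma}
In this section and in the next two, $p>2$ and $\la>-\la_1$ are arbitrary. The existence of action ground states on trees is known \cite{DDGST}. We give the short proof, in the form of \cite{CFN}, because the inequality \eqref{strict} and the cutting argument are needed later.

\begin{lemma}[Concentration compactness]\label{l:cc}
Let $\|u_n\|_p=1$ and $Q_\la[u_n]\to S_\la(\GG)$. Up to a subsequence, and up to automorphisms if $\GG=\TT$, one of the following occurs.
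\begin{enumerate}[i)]
\item (Convergence) The sequence $u_n$ converges in $H^1(\GG)$.
\item (Runaway) $\GG=\To$, $u_n\rightharpoonup0$, and $S_\la(\To)\geq S_\la(\TT)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence is bounded in $H^1$, and $1\leq\|u_n\|_\infty^\ve\|u_n\|^2$ excludes vanishing. On $\TT$ we move a maximum point of $|u_n|$ to a fixed edge. Let $u_n\rightharpoonup u$, locally uniformly. On $\TT$ we then have $u\neq0$.

Suppose that $t=\|u\|_p^p>0$. By the Brezis--Lieb lemma \cite{BL}, $\|u_n-u\|_p^p\to1-t$. Hence
\[
S_\la=Q_\la[u]+\lim Q_\la[u_n-u]\geq S_\la\big(t^{2/p}+(1-t)^{2/p}\big).
\]
So $t=1$ and $Q_\la[u_n-u]\to0$.

If $u=0$, then $\GG=\To$ and $u_n(o)\to0$. The functions $u_n-u_n(o)(1-r)_+$ are still minimizing and vanish at the root. Extended by zero, they are competitors on $\TT$.
\end{proof}

\begin{proposition}\label{p:ex}
Action ground states exist on $\TT$ and on $\To$, and
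\begin{equation}\label{strict}
S_\la(\To)<S_\la(\TT).
\end{equation}
\end{proposition}
\begin{proof}
Lemma \ref{l:cc} gives a minimizer $u$ on $\TT$. Replacing it by a multiple of $|u|$, we obtain a nonnegative, hence positive, solution. Let $u_0,\dots,u_q$ be its restrictions to the branches at a vertex. Then
\[
Q_\la[u]=\sum_iQ_\la[u_i]\geq S_\la(\To)\sum_i\|u_i\|_p^2>S_\la(\To)\|u\|_p^2 .
\]
This proves \eqref{strict} and excludes the runaway case on $\To$.
\end{proof}

\section{Symmetry analysis}
\subsection{Stable branches}
For a solution $u$ let
\[
D_u[\varphi]=Q_\la[\varphi]-(p-1)\int u^\ve\varphi^2 .
\]
A solution on a branch is \emph{stable} if $D_u\geq0$ on $H_0^1$. In that case we also call the branch stable. Subbranches of a stable branch are stable.

If $u$ is an action ground state, the second variation of the quotient gives $D_u[\varphi]\geq0$ whenever $\int u^{p-1}\varphi=0$. So $D_u$ cannot be negative on two functions with disjoint supports, and therefore
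\begin{equation}\label{morse}
\text{at each vertex at most one branch is unstable.}
\end{equation}
The next lemma is the familiar minimality of stable solutions of convex problems, see \cite{Dup}.

\begin{lemma}\label{l:comp}
Let $u,\tilde u$ be solutions on a branch with base $b$.
\begin{enumerate}[i)]
\item If $u$ is stable and $u(b)\leq\tilde u(b)$, then $u\leq\tilde u$. In particular a stable solution is radial and is determined by $u(b)$.
\item If $u\leq\tilde u$ and $u(b)<\tilde u(b)$, then $u<\tilde u$, and $D_u[\varphi]>0$ for all nonzero $\varphi\in H_0^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The function $w=(u-\tilde u)_+$ belongs to $H^1_0$. If $w\neq0$, strict convexity gives
\[
Q_\la[w]=\int(u^{p-1}-\tilde u^{p-1})w<(p-1)\int u^\ve w^2,
\]
against stability. Taking for $\tilde u$ the composition of $u$ with the automorphisms of the branch, we see that $u$ is radial.

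ii) The function $z=\tilde u-u\geq0$ solves $-z''+(\la-V)z=0$ with $V$ bounded. Since $z(b)>0$, it is positive. Then $V=(\tilde u^{p-1}-u^{p-1})/z>(p-1)u^\ve$, and \eqref{gsr} gives $D_u[\varphi]\geq\int(V-(p-1)u^\ve)\varphi^2$.
\end{proof}

\subsection{The rooted tree}
\begin{proposition}\label{p:root}
Every action ground state on $\To$ is radial and strictly decreasing.
\end{proposition}
\begin{proof}
Orient the edges away from the root. Let $B$ be a branch with base $b\neq o$, and let $d$ be the derivative of $u$ at $b$ along $B$. Integration by parts gives $Q_\la[u|_B]=\int_Bu^p-u(b)d$. If $d\geq0$, we use $u|_B$ as a competitor on $\To$ and find
\[
S_\la(\To)\leq\Big(\int_Bu^p\Big)^{\ve/p}<\|u\|_p^\ve=S_\la(\To),
\]
which is absurd. So at every vertex $b\neq o$ the $q$ outgoing derivatives are negative.

Their sum is the incoming derivative, so $h$ decreases at each vertex along every ray. Hence $h>0$ on all edges. By \eqref{ric}, $y$ increases on each edge, and it is nonnegative at the initial point. We conclude that $u$ is strictly decreasing along every ray issuing from $o$.

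By \eqref{morse} we can choose a ray $\Gamma:[0,\infty)\to\To$, with $\Gamma(0)=o$, which enters the unstable branch at each of its vertices whenever there is one. All the branches that leave $\Gamma$ are then stable, and we call them side branches. Let $B_1$ be the branch at $\Gamma(1)$ that contains the rest of the ray. Let $\sigma:\To\to B_1$ be an isometry with $\sigma(\Gamma(r))=\Gamma(r+1)$. For $k\geq1$ it maps the side branches at $\Gamma(k)$ onto those at $\Gamma(k+1)$.

We claim that $u\circ\sigma\leq u$. On $\Gamma$ the strict inequality holds by monotonicity. On a side branch, $u\circ\sigma$ is a stable solution whose value at the base is smaller than that of $u$, so Lemma \ref{l:comp}~i) applies. This proves the claim.

By Lemma \ref{l:comp}~ii), $u\circ\sigma$ is stable, that is, $B_1$ is stable. So all the $q$ branches at $\Gamma(1)$ are stable. By Lemma \ref{l:comp}~i) they carry the same radial function.
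\end{proof}

\subsection{The unrooted tree}
\begin{proposition}\label{p:unroot}
Let $u$ be an action ground state on $\TT$. There is an edge $e=[x_0,x_1]$ such that the $2q$ branches at $x_0$ and $x_1$ which do not contain $e$ are stable. The function $u$ has a unique maximum point $x_*$, which belongs to $e$, and it has the properties listed in Theorem \ref{t:3}~i).
\end{proposition}
\begin{proof}
If all the branches at some vertex are stable, any edge at that vertex will do. Otherwise, by \eqref{morse}, each vertex has exactly one unstable branch. Walk on the tree, taking at each vertex the first edge of its unstable branch. A branch on which $(p-1)u^\ve\leq\omega$ is stable, and $u\to0$ at infinity, so the walk cannot follow a ray. It therefore turns back along some edge $e$, and this edge has the required property.

By Lemma \ref{l:comp}~i), the $q$ outer branches at $x_i$ carry the same radial function. Hence $u$ is radial on the branch at $x_i$ which contains $e$. Call $v_i$ its profile. Then $v_1(r)=v_0(1-r)$ on $[0,1]$, and the outer branches at $x_0$ have the profile $v_1(\cdot+1)$.

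This last solution is stable and has the same value at the base as $v_0$. So $v_1(\cdot+1)\leq v_0$, and $v_1'(1^+)\leq v_0'(0)$. The Kirchhoff condition $v_0'(0)+qv_1'(1^+)=0$ then gives $v_1'(1^+)\leq0\leq v_0'(0)$. The same holds with the indices exchanged.

By Lemma \ref{l:prof}~i), $gv_0'$ has exactly one zero $r_*$, and $r_*\in[0,1]$. The zero of $gv_1'$ is $1-r_*$. This gives the point $x_*$ and the monotonicity. If $x_*$ is a vertex or the midpoint of $e$, the profiles issuing from it have the same Cauchy data and meet vertices at the same distances, so they coincide.
\end{proof}

\section{Uniqueness and nondegeneracy}
Let $v$ be any radial solution of \eqref{eq} on $\To$, so that $v'(0)=0$. By Lemma \ref{l:prof} it is strictly decreasing. Since $v\to0$ at infinity, the problem
\begin{equation}\label{eig}
-(gw')'+\la gw=\nu\,gv^\ve w,\qquad w'(0)=0,\quad w\in H^1_{\rm rad},
\end{equation}
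has a sequence of simple eigenvalues $\nu_1<\nu_2<\dots$. The first is $\nu_1=1$, with eigenfunction $v$.

\begin{proposition}\label{p:nd}
One has $\nu_2>p-1$.
\end{proposition}
\begin{proof}
Let $L=-\frac{d^2}{dr^2}+\la-(p-1)v^\ve$, acting on each edge, and let $a=v(0)$. Define
\[
v_-(r)=v\big((r-1)_+\big),\qquad\rho=(v/v_-)^\ve,\qquad\phi=v\,(1-\rho).
\]
The function $\rho$ is decreasing: on $[0,1]$ because $v$ is, and on $[1,\infty)$ by Lemma \ref{l:prof}~ii) applied to $v$ and $v(\cdot+1)$. As $\rho(0)=1$, we have $\phi>0$ on $(0,\infty)$. Both $v$ and $v_-$ satisfy the Kirchhoff conditions; for $v_-$ at $r=1$ this is due to $v'(0)=0$. Hence so does $\phi$, and $\phi'(0)=0$.

Let $y=-v'/v$ and $y_-=-v_-'/v_-$. From $\rho'=-\ve(y-y_-)\rho$, $Lv=-\ve v^{p-1}$ and \eqref{ric}, we get
\[
L(v\rho)=\rho Lv-2v'\rho'-v\rho''=-\ve v\rho\,\big[(p-1)(y-y_-)^2+\la+y_-'-y_-^2\big].
\]
For $r<1$ we have $y_-=0$. For $r>1$ we have $\la+y_-'-y_-^2=v_-^\ve$. Since $v^{p-1}=v\rho\,v_-^\ve$, it follows that
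\begin{equation}\label{Lphi}
L\phi=\begin{cases}\ve a^{-\ve}v^{p-1}\big[(p-1)y^2+\la-a^\ve\big],&0<r<1,\\[2pt]
\ve(p-1)\,v\rho\,(y-y_-)^2,&r>1.\end{cases}
\end{equation}
By Lemma \ref{l:prof}~i), $y$ is nonnegative and increasing on $[0,1]$, and $a^\ve-\la=y'(0)>0$. So $L\phi/v^{p-1}$ is strictly increasing on $(0,1)$, and there is $\xi\in(0,1]$ such that $L\phi<0$ on $(0,\xi)$ and $L\phi\geq0$ on $(\xi,\infty)$. Since $y$ is bounded, $|\phi|+|\phi'|+|L\phi|\leq Cv$. This justifies the integrations by parts below.

Suppose that $\delta=p-1-\nu_2\geq0$, and let $w$ be the second eigenfunction. Then $Lw=-\delta v^\ve w$ and $\int gv^{p-1}w=0$. By the oscillation theorem $w$ has exactly one zero $\eta>0$, which is simple. We take $w>0$ on $[0,\eta)$.

If $\eta\geq\xi$, we use Green's formula on $(\eta,\infty)$:
\[
\int_\eta^\infty g\,\big(wL\phi+\delta v^\ve w\phi\big)=-\phi(\eta)\,(gw')(\eta).
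\]
The left side is nonpositive and the right side is positive, a contradiction.

If $\eta<\xi$, let $b<0$ be the value of $L\phi/v^{p-1}$ at $\eta$. By \eqref{Lphi}, the function $L\phi-bv^{p-1}$ is negative on $(0,\eta)$ and positive on $(\eta,\infty)$. Green's formula on $(0,\infty)$ and the orthogonality of $w$ to $v^{p-1}$ give
\[
0>\int gw\,(L\phi-bv^{p-1})=-\delta\int gv^{p-1}w\,(1-\rho)=\delta\int gv^{p-1}w\,\big(\rho-\rho(\eta)\big)\geq0 .
\]
This is again a contradiction.
\end{proof}

\begin{proposition}\label{p:uniq}
Eq.~\eqref{eq} has exactly one radial solution on $\To$.
\end{proposition}
\begin{proof}
Existence follows from Propositions \ref{p:ex} and \ref{p:root}. Give $H^1_{\rm rad}$ the scalar product of $Q_\la$, with norm $|\cdot|$. Let $\Sigma$ be the set of its nonnegative unit vectors, which is closed and connected.

The functional $J[v]=\frac1p\|v\|_p^p$ is convex and of class $C^2$. Its gradient is compact by Lemma \ref{l:rad}, and it preserves positivity by the maximum principle. So $Pv=\nabla J(v)/|\nabla J(v)|$ maps $\Sigma$ to itself. The fixed points of $P$ are the normalized radial solutions.

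At a fixed point the differential of $P$ is selfadjoint and compact, with eigenvalues $0$ and $(p-1)/\nu_j$, $j\geq2$. By Proposition \ref{p:nd} its norm is less than one. So each fixed point attracts a neighborhood of itself, and its basin is open in $\Sigma$.

For $v\in\Sigma$ we have $|\nabla J(v)|\geq pJ[v]$, and by convexity
\[
J[Pv]-J[v]\geq\langle\nabla J(v),Pv-v\rangle=\tfrac12|\nabla J(v)|\,|Pv-v|^2 .
\]
Hence every orbit is precompact and satisfies $|P^{n+1}v-P^nv|\to0$. It accumulates at a fixed point, and therefore converges to it. The basins are thus disjoint open sets which cover $\Sigma$, and there is only one of them.
\end{proof}

\section{Position of the maximum on the unrooted tree}
In this section $u$ is an action ground state on $\TT$, and we keep the notation $e,x_i,v_i,r_*$ of Proposition \ref{p:unroot} and its proof.

\subsection{Large frequencies}
\begin{proposition}\label{p:large}
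Fix $p>2$. If $\la$ is large enough, then $x_*$ is the midpoint of $e$.
\end{proposition}
\begin{proof}
The function $\hat u=\la^{-1/\ve}u(\cdot/\sqrt\la)$ is an action ground state with frequency one on the tree with edges of length $\sqrt\la$. Let $\varphi_0$ be the soliton with frequency one on $\mathbb R$. Using a truncation of $\varphi_0$ inside an edge as a competitor, we get
\begin{equation}\label{up}
\|\hat u\|_{H^1}^2=\|\hat u\|_p^p\leq\|\varphi_0\|_p^p+o(1)\qquad\text{as }\la\to\infty .
\end{equation}

We claim that $t_i=\hat u(x_i)\to0$. Otherwise, along a sequence, $\hat u$ converges in $C^1$ on bounded sets around $x_i$ to a positive $H^1$ solution on the star with $q+1$ half-lines. Its derivative at the vertex has the same value $d$ on $q$ half-lines, and the value $-qd$ on the last one. On each half-line $h=0$, so $d^2=q^2d^2$ and $d=0$. The limit is then made of $q+1$ halves of $\varphi_0$, which contradicts \eqref{up} by Fatou's lemma.

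So we may assume $(p-1)t_i^\ve\leq1/4$. Let $w_i\leq t_i$ be the profile of $\hat u$ on the outer branches at $x_i$. Each of the functions $z=w_0$, $w_1$, $w_1-w_0$ solves $-z''+Vz=0$ with $V\geq3/4$. Since the weight is at least one,
\[
-z(0)z'(0)\geq\int_0^\infty\big(z'^2+\tfrac34z^2\big)dr\geq\tfrac{\sqrt3}2z(0)^2 .
\]
Put $d_i=-qw_i'(0)$, which is the derivative of $\hat u$ at $x_i$ along $e$. If $t_1>t_0$, we obtain $d_1\pm d_0\geq\sqrt3\,(t_1\pm t_0)$, and so $d_1^2-d_0^2\geq3(t_1^2-t_0^2)$. But the conservation of $h$ on $e$ gives $d_1^2-d_0^2<t_1^2-t_0^2$. The case $t_0>t_1$ is symmetric. Therefore $t_0=t_1$ and $d_0=d_1$, and $\hat u$ is even about the midpoint of $e$.
\end{proof}

\subsection{Powers close to two}
\begin{proposition}\label{p:small}
There is $\delta_0=\delta_0(q)>0$ such that, if $0<\ve<\delta_0$ and $0<\omega<\delta_0$, every action ground state on $\TT$ is radial.
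\end{proposition}

The proof takes the rest of the section. We consider sequences with $\ve\to0$ and $\omega\to0$, omit the index, and pass to subsequences freely.

For $\gamma\in[\alpha,\frac\pi2-\alpha]$ put
\[
\ell_\gamma=\tau+c_0\cot\gamma,\qquad\Phi_\gamma=A_\gamma\,\chi\,\ell_\gamma,\qquad A_\gamma=\frac{\sin\gamma}{c_0}.
\]
On $[0,1]$ we have $\Phi_\gamma(r)=\cos(\alpha+\theta r-\gamma)$. So $\Phi_\gamma$ is the linear solution which attains its maximum, equal to one, at $r=(\gamma-\alpha)/\theta$, and it decreases strictly afterwards. Note that $c_0\cot\gamma$ ranges over an interval of length one.

We say that a sequence $v$ of radial solutions on a branch, with $a=\max v$, is \emph{of type $\gamma$} if $v(\cdot+1)$ is stable, $a^\ve\to0$, and $v/a\to\Phi_\gamma$ in $C^1$ on each edge.

\begin{lemma}\label{l:type}
If $r_*\to(\gamma-\alpha)/\theta$, then $v_0$ is of type $\gamma$ and $v_1$ is of type $\frac\pi2-\gamma$. The sequence $U_\la$ is of type $\alpha$.
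\end{lemma}
\begin{proof}
Let $a=\max u$. As $\la<0$, the function $u$ is concave on $e$, so $u\geq ax(1-x)$ there. By \eqref{gsr}, $Q_\la[\varphi]\geq\int u^\ve\varphi^2$ for all $\varphi$. Taking $\varphi=\sin\pi x$ on $e$, we see that $a^\ve$ is bounded. Let $a^\ve\to b$.

Then $u/a$ converges, in $C^1$ on each edge, to a nonnegative solution of $-\psi''=(\la_1+b)\psi$ on $\TT$ with maximum one. This solution is positive, so \eqref{gsr} and the definition of $\la_1$ give $b=0$. The limits of $v_0/a$ and $v_1/a$ are identified by their Cauchy data at the maximum, and the stability is part of Proposition \ref{p:unroot}.

The same argument applies to the solution on $\TT$ made of $q+1$ copies of $U_\la$. The stability of $U_\la(\cdot+1)$ follows from Lemma \ref{l:comp}~ii), because $U_\la$ is decreasing.
\end{proof}

\begin{lemma}\label{l:key}
Let $v$ and $w$ be of types $\gamma$ and $\gamma'$, with maxima $a$ and $a'$. Then:
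\begin{enumerate}[i)]
\item $\ve a^{-2}\int_0^\infty gv^p\to2c_0\theta A_\gamma^2/\kappa$;
\item $(a'A_{\gamma'})^2/(aA_\gamma)^2\to q^{c_0(\cot\gamma-\cot\gamma')}$;
\item if $\gamma=\gamma'=\alpha$ and $v(0)=w(0)$, then eventually $v=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the shift.} Eventually $v(2)<v(1)$, so $v(\cdot+1)<v$ on $[1,\infty)$ by Lemma \ref{l:comp}. By Lemma \ref{l:prof}, $\zeta_0=\log(v/v(\cdot+1))$ is increasing there and has a finite limit $\zeta_0(\infty)$.

For a fixed term of the sequence, the functions $v(k+\cdot)/v(k)$ accumulate, as $k\to\infty$, at a solution of $-(g\psi')'+\la g\psi=0$ with $\psi(r+1)=e^{-\zeta_0(\infty)}\psi(r)$. So $e^{-\zeta_0(\infty)}$ is an eigenvalue of the matrix which maps Cauchy data at $0^+$ to Cauchy data at $1^+$. This matrix is continuous in $\la$, and by \eqref{chi} its only eigenvalue for $\la=-\la_1$ is $q^{-1/2}$. Hence $\zeta_0(\infty)\to\kappa/2$. Since $v/a\to\Phi_\gamma$, we get $c\leq\zeta_0\leq C$ on $[1,\infty)$, and for fixed $R\geq1$
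\begin{equation}\label{flat}
\zeta_0(\infty)-\zeta_0(R)\to\log\frac{\ell_\gamma(R)+1}{\ell_\gamma(R)}\leq\frac CR .
\end{equation}

\emph{Step 2: a general smaller solution.} Let $z$ be any sequence of radial solutions such that $\zeta=\log(v/z)$ satisfies $0<\zeta\leq C$ on $[1,\infty)$. Then $\zeta$ is increasing there. Put $\beta=\zeta(\infty)$.

Introduce the measure $dm=\ve a^{-2}gv^p\,dr$. Since $a^\ve\to0$, we have $m([0,R])\to0$ for each $R$. Eq.~\eqref{W} reads, uniformly in $r\geq1$,
\begin{equation}\label{core}
g\,(v/a)^2\,(-e^{-\zeta})'(r)=(1+O(\ve))\int_r^\infty\zeta e^{-\zeta}\,dm .
\end{equation}
Taking $\zeta=\zeta_0$ and $r=1$, we see that the total mass of $m$ is bounded. Let it converge to $K$.

Comparing \eqref{core} for $\zeta$ and for $\zeta_0$, we find $\zeta'\leq C\beta\zeta_0'$. By \eqref{flat},
\begin{equation}\label{flat2}
0\leq\beta-\zeta(R)\leq\big(C/R+o(1)\big)\beta .
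\end{equation}
We split the integral in \eqref{core} at $R$, pass to the limit, and then let $R\to\infty$. This shows that the integral, divided by $\beta e^{-\beta}$, tends to $K$ locally uniformly in $r$. Thus $(-e^{\beta-\zeta})'/\beta\to K/(g\Phi_\gamma^2)$. Integrating from $r$ to $R$, and using \eqref{flat2} and \eqref{chi}, we obtain for $r\geq1$
\begin{equation}\label{lim}
\frac1\beta\Big(e^\beta\frac zv-1\Big)(r)\to K\int_r^\infty\frac{ds}{g\Phi_\gamma^2}=\frac K{c_0\theta A_\gamma^2\,\ell_\gamma(r)} .
\end{equation}
For $z=v(\cdot+1)$ the left side tends to $2/(\kappa\ell_\gamma(r))$. Hence $K=2c_0\theta A_\gamma^2/\kappa$. This proves i), and it shows that the limit in \eqref{lim} is always $2/(\kappa\ell_\gamma(r))$.

\emph{Step 3: the pair $v,w$.} If $v(1)=w(1)$, then $v=w$ by Lemma \ref{l:comp} and there is nothing to prove. The statements ii) and iii) are symmetric, so assume $w(1)<v(1)$. Then $w<v$ on $[1,\infty)$.

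We claim that eventually $w(1)\geq v(3)$. Otherwise $w<v(\cdot+2)$ on $[1,\infty)$, and $v(\cdot+2)/w$ is increasing there. In the limit $(\ell_\gamma+2)/\ell_{\gamma'}$ would be nondecreasing. This is false, because $\ell_\gamma+2-\ell_{\gamma'}$ is a positive constant.

So $w\geq v(\cdot+2)$ on $[1,\infty)$, and $\log(v/w)\leq2\zeta_0(\infty)$. Step 2 applies to $z=w$. If $\beta\to\bar\beta\geq0$, then \eqref{lim} gives, on $[1,\infty)$,
\[
w/a\to e^{-\bar\beta}A_\gamma\,\chi\,(\ell_\gamma+2\bar\beta/\kappa).
\]
Comparing with $w/a'\to\Phi_{\gamma'}$, we find
\[
c_0(\cot\gamma'-\cot\gamma)=2\bar\beta/\kappa,\qquad a'A_{\gamma'}/(aA_\gamma)\to e^{-\bar\beta}.
\]
This is ii).

If $\gamma=\gamma'=\alpha$, then $\bar\beta=0$, and \eqref{lim} gives
\[
(v-w)/(a\beta)\to A_\alpha\,\chi\,(\ell_\alpha-2/\kappa)
\]
on $[1,\infty)$. The left side solves a linear equation whose potential tends uniformly to $-\la_1$, so the convergence extends to $[0,1]$. But
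\[
\ell_\alpha(0)=\frac{q+1}{q-1}=\coth\frac\kappa2>\frac2\kappa .
\]
Hence eventually $v(0)\neq w(0)$, which proves iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
Suppose that there is a sequence of nonradial action ground states with $\ve,\omega\to0$. We may assume $r_*\leq1/2$, so that $v_0$ is of type $\gamma\in[\alpha,\pi/4]$.

The profiles $v_0$ and $v_1$ have the same maximum. By Lemma \ref{l:key}~ii),
\[
\cot^2\gamma=q^{c_0(\cot\gamma-\tan\gamma)} .
\]
With $\cot\gamma=e^s$ and $s\in[0,\kappa/2]$, this solvability condition reads
\[
\frac s{\kappa/2}=\frac{\sinh s}{\sinh(\kappa/2)} .
\]
By the strict convexity of $\sinh$, either $s=0$ or $s=\kappa/2$.

Let $s=0$, so that $v_0$ and $v_1$ are of type $\pi/4$. We have $\|u\|_p^p=\int gv_0^p+\int gv_1^p-\int_0^1v_0^p$, and the last term is negligible by Lemma \ref{l:key}~i). Parts i) and ii) of that lemma, applied to $U_\la$ and $v_i$, give
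\[
\frac{\|u\|_p^p}{(q+1)\int gU_\la^p}\to\frac{2\,q^{c_0(\sqrt q-1)}}{q+1}=\frac{\exp\big(x\tanh(x/2)\big)}{\cosh x},\qquad x=\frac\kappa2 .
\]
The limit is larger than one, because $\tanh$ is strictly concave on $(0,\infty)$ and so
\[
\log\cosh x=\int_0^x\tanh t\,dt<x\tanh(x/2).
\]
Thus the radial solution on $\TT$ has a smaller $L^p$-norm than $u$. This is impossible for an action ground state.

Let $s=\kappa/2$, so that $v_0$ is of type $\alpha$. The profile $w=v_1(\cdot+1)$ of the other branches at $x_0$ is stable and decreasing, with $w(0)=v_0(0)$ and $w'(0)=-v_0'(0)/q$. So it is of type $\alpha$ as well. By Lemma \ref{l:key}~iii), eventually $w=v_0$. Then $u$ is radial about $x_0$, a contradiction.
\end{proof}

\section{Main theorems}
\begin{proof}[Proof of Theorem \ref{t:2}]
By Propositions \ref{p:ex}, \ref{p:root} and \ref{p:uniq}, the radial solution $U_\la$ is unique, it is strictly decreasing, and it is the only action ground state. Ground states are action ground states by Lemma \ref{l:act}.

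Let $\varphi\in H^1(\To)$ be in the kernel of the linearization. Its average over the spheres centered at $o$ solves \eqref{eig} with $\nu=p-1$, so it vanishes by Proposition \ref{p:nd}. In particular $\varphi=0$ on the first edge. The restriction of $\varphi$ to each branch at the end of that edge then belongs to $H^1_0$ and has $D_{U_\la}[\varphi]=0$. It vanishes by Lemma \ref{l:comp}~ii), applied to $U_\la(\cdot+1)<U_\la$.
\end{proof}

\begin{remark}
If $\mathcal L$ is differentiable at $\mu$, every ground state $u$ of mass $\mu$ has frequency $-2\mathcal L'(\mu)$. Indeed $\mathcal L(t\mu)\leq E[\sqrt t\,u]$, with equality at $t=1$; this argument is from \cite{DST2}. Since $\mathcal L$ is concave, Theorem \ref{t:2} shows that the ground state on $\To$ is unique for all but countably many masses $\mu\geq\mu^*$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:1}]
By \eqref{strict}, Theorem \ref{t:2} and Lemma \ref{l:rad}, for all $\la>-\la_1$,
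\begin{equation}\label{Sstar}
S_\la(\TT)>S_\la(\To)=\frac{Q_\la[U_\la]}{\|U_\la\|_p^2}\geq S_* .
\end{equation}
Letting $\la\to-\la_1$ in $Q_\la[u]\geq S_*\|u\|_p^2$, we obtain \eqref{PS} on both trees.

Let $\mu_n\downarrow\mu^*$, and let $u_n$ be ground states of mass $\mu_n$. By Lemma \ref{l:act} and \eqref{Sstar}, $\|u_n\|_p^\ve\geq S_*$. Since $\ve<4$, \eqref{Y} gives $\|u_n\|_p^p\leq C\mu_n$. Therefore $\mu^*>0$.

It remains to find a ground state of mass $\mu^*$. The sequence $u_n$ is bounded in $H^1$, and $\|u_n\|_\infty\geq c$. Its maximum is at the root if $\GG=\To$, and it can be moved to a fixed edge if $\GG=\TT$. So a subsequence converges weakly and locally uniformly to some $u\neq0$ with $\|u\|^2\leq\mu^*$. By the Brezis--Lieb lemma,
\[
0>F[u_n]=F[u]+F[u_n-u]+o(1),\qquad\|u_n-u\|^2\to\mu^*-\|u\|^2<\mu^* .
\]
By \eqref{dst}, eventually $F[u_n-u]\geq0$. Hence $F[u]\leq0$. If $\|u\|^2<\mu^*$, we could choose $t>1$ with $\|tu\|^2=\mu^*$ and get $F[tu]<t^2F[u]\leq0$, against \eqref{dst}. So $\|u\|^2=\mu^*$ and $E[u]=\mathcal L(\mu^*)$.
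\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Part i) follows from Lemma \ref{l:act} and Proposition \ref{p:unroot}.

For a fixed $\varphi$ with $\|\varphi\|=1$,
\begin{equation}\label{test}
\frac{2F[\sqrt\mu\,\varphi]}\mu=Q_*[\varphi]-\frac2p\,\mu^{\ve/2}\|\varphi\|_p^p .
\end{equation}
This tends to $-\infty$ as $\mu\to\infty$. By \eqref{Y}, the frequencies of the ground states tend to $+\infty$, and Proposition \ref{p:large} applies. A radial function with a unique maximum point attains its maximum at a vertex, so $u$ is not radial. This proves ii).

For $\ve\leq1$ and $\mu\leq1$, \eqref{Y} gives $\omega\leq C_1\mu^{\ve/2}$, with $C_1$ depending only on $q$. Fix $t\in(0,1)$ with $C_1t<\delta_0$, and set $\mu_1=t^{2/\ve}$. If $\ve<\min\{1,\delta_0\}$, Proposition \ref{p:small} shows that all ground states of mass $\mu\leq\mu_1$ are radial.

By the definition of $\la_1$, we can choose $\varphi$, independent of $p$, with $\|\varphi\|=1$ and $Q_*[\varphi]<t$. For $\mu=\mu_1$, the right side of \eqref{test} tends to $Q_*[\varphi]-t<0$ as $p\to2$. By \eqref{dst}, $\mu_1>\mu^*$ for $p$ close to $2$. This proves iii).
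\end{proof}

\begin{thebibliography}{99}

\bibitem{ADST} R.~Adami, S.~Dovetta, E.~Serra, and P.~Tilli, \emph{Dimensional crossover with a continuum of critical exponents for NLS on doubly periodic metric graphs}, Anal. PDE \textbf{12} (2019), 1597--1612.

\bibitem{AST1} R.~Adami, E.~Serra, and P.~Tilli, \emph{NLS ground states on graphs}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 743--761.

\bibitem{AST2} R.~Adami, E.~Serra, and P.~Tilli, \emph{Threshold phenomena and existence results for NLS ground states on metric graphs}, J. Funct. Anal. \textbf{271} (2016), 201--223.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, Introduction to Quantum Graphs, Mathematical Surveys and Monographs 186, AMS, 2013.

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

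\bibitem{CFN} C.~Cacciapuoti, D.~Finco, and D.~Noja, \emph{Ground state and orbital stability for the NLS equation on a general starlike graph with potentials}, Nonlinearity \textbf{30} (2017), 3271--3303.

\bibitem{Car} R.~Carlson, \emph{Hill's equation for a homogeneous tree}, Electron. J. Differential Equations (1997), no.~23.

\bibitem{CMS} M.~Cowling, S.~Meda, and A.~G.~Setti, \emph{An overview of harmonic analysis on the group of isometries of a homogeneous tree}, Exposition. Math. \textbf{16} (1998), 385--423.

\bibitem{DDGST} C.~De Coster, S.~Dovetta, D.~Galant, E.~Serra, and C.~Troestler, \emph{Constant sign and sign changing NLS ground states on noncompact metric graphs}, arXiv:2306.12121.

\bibitem{DST} S.~Dovetta, E.~Serra, and P.~Tilli, \emph{NLS ground states on metric trees: existence results and open questions}, J. London Math. Soc. \textbf{102} (2020), 1223--1240; arXiv:1905.00655, whose numbering we follow.

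\bibitem{DST2} S.~Dovetta, E.~Serra, and P.~Tilli, \emph{Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs}, Adv. Math. \textbf{374} (2020), 107352.

\bibitem{DST3} S.~Dovetta, E.~Serra, and P.~Tilli, \emph{Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. \textbf{385} (2023), 1545--1576.

\bibitem{Dup} L.~Dupaigne, Stable Solutions of Elliptic Partial Differential Equations, Chapman \& Hall/CRC, 2011.

\bibitem{GNN} B.~Gidas, W.-M.~Ni, and L.~Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$}, Adv. Math. Suppl. Stud. \textbf{7A} (1981), 369--402.

\bibitem{JL} L.~Jeanjean and S.-S.~Lu, \emph{On global minimizers for a mass constrained problem}, Calc. Var. Partial Differential Equations \textbf{61} (2022), 214.

\bibitem{Kw} M.~K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

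\bibitem{MS} G.~Mancini and K.~Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 635--671.

\bibitem{Pa} F.~Pacella, \emph{Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities}, J. Funct. Anal. \textbf{192} (2002), 271--282.

\bibitem{SS} A.~V.~Sobolev and M.~Solomyak, \emph{Schr\"odinger operators on homogeneous metric trees: spectrum in gaps}, Rev. Math. Phys. \textbf{14} (2002), 421--467.

\end{thebibliography}
\end{document}
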